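# A Short Proof of Optimal Gossip-Based Aggregate Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Pandurangan showed that $n$ nodes can compute the common aggregates of their values by gossip in $O(\log n)$ rounds with $O(n\log\log n)$ short messages, despite initial crashes and lossy links. We give a short proof that uses only the Chernoff bound and one application of Cauchy–Schwarz. The proof also gives more: the answer is exact, the number of messages is $O(n)$, and each node takes part in only $O(\log n)$ calls.

## 1. Model and result

We work in the model of Chen and Pandurangan [1, §2].

**Communication.** There are $n$ nodes with distinct $O(\log n)$-bit addresses, each holding a value from a range of size $s$. Time proceeds in synchronous rounds. In a round, a node may place one call, either to a uniformly random node or to a node whose address it has learned. A call consists of a request and a reply, each of $O(\log n+\log s)$ bits. A node replies to every request it receives. The nodes share an estimate of $\log n$ that is correct up to a constant factor.

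**Failures.** Fix a constant $\varepsilon\in(0,1]$. Some nodes crash before the protocol starts, leaving $N\ge\varepsilon n$ *live* nodes. Each call to a live node fails independently with probability $\delta\le 1-\varepsilon$. When a call fails, the caller gets no reply and does not know whether its request arrived. We count all messages, including those of failed or fruitless calls.

**Theorem.** *Fix $c>0$. Let $\oplus$ be an associative and commutative operation such that the $\oplus$-total of any nonempty set of inputs fits in a message. There is a protocol that runs for $O(\log n)$ rounds such that, with probability $1-O(n^{-c})$:*

*(a) every live node outputs the exact $\oplus$-total of the inputs of the live nodes;*

*(b) $O(n)$ messages are sent;*

*(c) every node takes part in $O(\log n)$ calls during the whole run.*

The implied constants depend on $\varepsilon$ and $c$.

Min, Max, Sum and Count are special cases. For Average, add the pairs $(\text{value},1)$ and divide. For the Rank of a given value $x$, count the values that are at most $x$. If only one node knows $x$, first distribute it by a run of Max. Thus (a) and (b) contain the main theorem of [1]. We do not treat the separate results of [1] on sparse networks and on address-oblivious lower bounds.

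As is standard in gossip (see [8, §1.1]), the model limits the calls a node places, not the calls it answers. The protocol of [1] also uses this convention. It serialises its tree traffic, but in its Algorithms 1, 4 and 6 a node handles all the calls that reach it in a round. Part (c) shows that we do not exploit the convention by funnelling traffic to a few nodes: every tree root in [1] already places $\Theta(\log n)$ calls.

## 2. Previous work and what is new

| Source | Rounds | Messages |
|---|---|---|
| Kempe, Dobra and Gehrke [2] | $O(\log n)$ | $O(n\log n)$ |
| Kashyap et al. [3] | $O(\log n\log\log n)$ | $O(n\log\log n)$ |
| Chen and Pandurangan [1] | $O(\log n)$ | $O(n\log\log n)$ |
| This paper | $O(\log n)$ | $O(n)$ |

Di Pietro and Michiardi [4] had earlier sketched a cluster-head scheme with the bounds of [1], supported by simulations.

Haeupler and Malkhi [5] broadcast in $O(\log\log n)$ rounds with $O(n)$ messages by repeatedly resizing and merging clusters. Their final cluster can also compute aggregates, but its leader answers up to $n-1$ calls in a round. A variant for broadcast reduces this to $\log^{\omega(1)}n$ calls. Their stated fault tolerance covers initial crashes, not lossy links. Alistarh et al. [6] also gossip with $O(n)$ messages, in a model where a node may place many calls per round.

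The proof in [1] is the simplest one we know of for the full statement. It builds a forest by "distributed random ranking" and bounds the number of trees, their sizes and the cost of building them. The roots then gossip. A root is sampled with probability proportional to the size of its tree, and some trees are very small. This leads to a two-stage algorithm for Max and to a separate analysis of non-uniform push-sum for Average. The latter gives an approximate answer at the root of the largest tree, which must then be identified.

**What is new** is the protocol below and its short analysis. We do not partition the network before gossiping. Instead, $\Theta(n/\log n)$ randomly chosen *heads* each leave their address at $\Theta(\log n)$ random nodes. The constants are chosen so that at least half of the live nodes stay untouched. Competition between heads then costs only a constant factor, so *every* head gets a fair share of the nodes. One random call therefore samples a head almost uniformly, and plain pull gossip works among the heads. Everything else is done by repeating a call until it succeeds. No random ranking, cluster merging or push-sum is needed.

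The ingredients have precedents:

- Gossip among about $n/\log n$ representatives is the idea of [3], and is also used in [4] and [1].
- Sampled centres that recruit by pushing their address to random nodes appear in [5].
- Aggregating along the tree traced by a rumour is standard; see, for example, [8].
- Lemma 2 is a form of the known fact that pull gossip with failures takes logarithmic time [9, 10]. We prove it directly.

## 3. The protocol

Let $q=\varepsilon^5/32$. All nodes use the same integer $T=\Theta(\log n)$, chosen so that
$$e^{-qT/3}\le n^{-c-2}.$$
Each live node independently becomes a **head** with probability $1/(4T)$. Seven phases of fixed length follow.

**Phase 1: Advertise** ($T$ rounds). In each round, each head sends its address to a random node. Every node stores the first address it receives, taking the smallest in case of a tie. A node that stores the address of $h$ is a **signpost** of $h$.

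The other phases use three operations.

- A **look-up** is a call to a random node, asking for the address stored there. It succeeds if an address comes back.
- In a **gossip**, each head holds a label and performs $T$ steps of two rounds each. In a step, it does a look-up. If this returns a head $h$, it calls $h$ and reads the label that $h$ had at the start of the step. It copies that label if it is larger than its own.
- A **task** is a call that is attempted in every round until it succeeds or the phase ends. A receiver answers repeated requests but records each sender's data only once.

**Phase 2: Elect** ($2T$ rounds). The heads gossip, with their own addresses as labels. The *parent* of a head is the head from which it last copied a label. A head that never copied is a *root*.

**Phase 3: Attach** ($T$ rounds). Each non-head has the task of doing a successful look-up. The head it finds is its parent.

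**Phase 4: Register** ($T$ rounds). Each node with a parent has the task of telling the parent "I am your child".

**Phase 5: Gather** ($\lceil 4T/\varepsilon\rceil$ rounds). Once a node has reports from all its children, it combines them with its own input using $\oplus$. If it has a parent, it then has the task of reporting the result to the parent.

**Phase 6: Announce** ($2T$ rounds). The heads gossip again. A root's label is its result. All other labels are blank, and blank counts as smaller than any result.

**Phase 7: Fetch** ($T$ rounds). Each non-head has the task of reading its parent's label, which it outputs. Each head outputs its own label.

The protocol takes $O(T)=O(\log n)$ rounds. Each node places at most one call per round, and all messages have the permitted size.

## 4. Proof of the theorem

Assume that $n$ is large. We order calls by round, and within a round by the caller's address. "With high probability" (whp) means with probability $1-O(n^{-c})$. By the choice of $T$, we may take a union bound over $O(n^2)$ events of probability at most $e^{-qT/3}$.

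We use the Chernoff bounds [11, Chapter 4] for a sequence of $t$ trials.

> **(L)** If each trial succeeds with probability at least $p$ given the past, then at least $pt/2$ succeed, except with probability at most $e^{-pt/8}$.
>
> **(U)** If each trial succeeds with probability at most $p$ given the past, then at most $2pt$ succeed, except with probability at most $e^{-pt/3}$.

These follow from the independent case by coupling the trials with independent coins of bias $p$. If a sequence stops early, we pad it with such coins.

### Every head is easy to find

Let $m$ be the number of heads.

**Lemma 1.** *Whp, after Phase 1 we have $1\le m\le n/(2T)$, and for every head $h$ a look-up returns $h$ with probability at least $q/(\varepsilon m)$.*

*Proof.* By (L) and (U), whp
$$\frac{N}{8T}\le m\le\frac{N}{2T}.$$
Fix a set of heads for which this holds. Phase 1 has $mT\le N/2$ calls in all. So before each of them, at least $N/2\ge\varepsilon n/2$ live nodes have never been called. With probability at least $\varepsilon^2/2$, the call goes to such a node and does not fail, and then it creates a signpost.

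By (L), a given head gets at least $\varepsilon^2T/4$ signposts, except with probability $e^{-\varepsilon^2T/16}$. Hence whp every head does. A look-up then returns $h$ with probability at least
$$\varepsilon\cdot\frac{\varepsilon^2T}{4n}\ \ge\ \frac{\varepsilon^4}{32m}=\frac{q}{\varepsilon m},$$
where we used $T\ge N/(8m)\ge\varepsilon n/(8m)$. ∎

From now on, fix an outcome of Phase 1 as in Lemma 1. A call to a live node succeeds with probability at least $\varepsilon$, so the following facts hold whatever happened earlier.

> **(F1)** In a gossip step, a head reads the label of any given head with probability at least $q/m$. Different heads do so independently.
>
> **(F2)** Every attempt at a task succeeds with probability at least $q$.

For look-ups, (F2) follows by summing the bound of Lemma 1 over the $m$ heads.

### Gossip reaches every head

**Lemma 2.** *Whp, at the end of a gossip every head holds the largest label.*

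*Proof.* When $k\ge1$ heads hold the largest label, define the potential
$$\Phi(k)=\frac mk-1.$$
Suppose $k<m$. By (F1), the number of heads that acquire this label in the next step stochastically dominates $X\sim\mathrm{Bin}(m-k,\ qk/m)$. The mean $\mu=qk(m-k)/m$ of $X$ is at most $k$, so
$$\mathbb E[X(k+X)]\le k\mu+\mu+\mu^2\le3k\mu .$$
By Cauchy–Schwarz, $\mu^2\le\mathbb E[X/(k+X)]\cdot\mathbb E[X(k+X)]$. Since $\Phi$ is decreasing, its expected drop in this step is at least
$$\mathbb E\big[\Phi(k)-\Phi(k+X)\big]=\frac mk\,\mathbb E\Big[\frac{X}{k+X}\Big]\ \ge\ \frac mk\cdot\frac{\mu}{3k}=\frac q3\,\Phi(k).$$
Also $\Phi(m)=0$. Thus after $T$ steps, $\mathbb E\,\Phi\le me^{-qT/3}$. If some head still lacks the label, then $\Phi>1/m$. By Markov's inequality, this has probability at most $m^2e^{-qT/3}\le n^{-c}$. ∎

### (a) Correctness

Let $r$ be the head with the largest address. By Lemma 2, whp every head holds that address after Phase 2. The parent of any other head acquired the address strictly earlier than that head did. So the parent pointers form a tree on the heads, with root $r$ and depth at most $T$.

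By (F2), a task that is given $T$ rounds remains unfinished with probability at most $e^{-qT}$. So whp all tasks of Phases 3, 4 and 7 finish. After Phase 4, the tree therefore spans all live nodes and has depth at most $T+1\le2T$, and every node knows its children.

Now consider Phase 5 without its time limit. Let $D_v$ be the number of attempts that $v$ needs for its report. The $D_v$ are independent geometric variables with success probability at least $\varepsilon$. By induction from the leaves, all reports are complete within
$$\max_P\ \sum_{v\in P\setminus\{r\}}D_v$$
rounds, where $P$ ranges over the at most $n$ leaf-to-root paths.

For a fixed path, the sum exceeds $t=\lceil4T/\varepsilon\rceil$ only if $t$ independent attempts yield fewer than $2T$ successes. By (L), this has probability at most $e^{-T/2}$. So whp Phase 5 finishes in time, and $r$ obtains the total with each input counted exactly once.

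By Lemma 2, whp Phase 6 gives this total to every head. Phase 7 gives it to all other live nodes.

### (b) Messages

The heads place at most $m\cdot O(T)=O(n)$ calls.

Every call placed by a non-head is an attempt at one of its four tasks, and there are fewer than $4n$ such tasks. By (F2) and (L), a sequence of $\lceil8n/q\rceil$ attempts would contain at least $4n$ successes, except with probability $e^{-n}$. So whp the non-heads make fewer attempts than that.

Hence whp there are at most $An$ calls, for an integer constant $A\ge1$. Each call has at most two messages. **This completes the proof of the main theorem of [1].**

### (c) Load

Fix a node $v$. It places $O(T)$ calls, so it remains to count the calls it receives.

The node $v$ has at most $T$ signposts. So a random call goes to $v$, or is a look-up returning $v$, with probability at most $(T+1)/n\le2T/n$. By (U), at most $4AT$ of the first $An$ random calls do so, except with probability $e^{-2AT/3}$. (This estimate does not use the conditioning on Phase 1, so it covers that phase too.) By (b), whp there are no further random calls.

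Every other call to $v$ results from a look-up that returned $v$. One such look-up leads to at most one gossip call and three tasks addressed to $v$. This gives at most $4AT$ gossip calls and $12AT$ tasks. By (L), these tasks take at most $\lceil24AT/\varepsilon\rceil$ attempts in total, except with probability $e^{-3AT}$. A union bound over $v$ finishes the proof. ∎

## 5. Optimality of the message bound

Every live node must send or receive a message, so the bound $O(n)$ is optimal. Chen and Pandurangan [1, §6] asked whether $\Omega(n\log\log n)$ messages are necessary for protocols that use addresses. In the model in which their protocol runs, the answer is no. Without failures, this already follows from [5]. The theorem shows that it remains so with crashes, lossy links and logarithmic load per node.

There is no conflict with the $\omega(n)$ lower bound of Karp et al. [7]. That bound assumes that all partners are chosen at random, whereas our protocol, like that of [1], also calls learned addresses.

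## References

1. J.-Y. Chen and G. Pandurangan. Optimal gossip-based aggregate computation. SPAA 2010; arXiv:1001.3242. Journal version: Almost-optimal gossip-based aggregate computation, *SIAM J. Comput.* 41(3):455–483, 2012. Our comparisons and section numbers refer to the arXiv version.
2. D. Kempe, A. Dobra and J. Gehrke. Gossip-based computation of aggregate information. FOCS 2003, 482–491.
3. S. Kashyap, S. Deb, K. V. M. Naidu, R. Rastogi and A. Srinivasan. Efficient gossip-based aggregate computation. PODS 2006, 308–317.
4. R. Di Pietro and P. Michiardi. Gossip-based aggregate computation: computing faster with non address-oblivious schemes. PODC 2008, 442.
5. B. Haeupler and D. Malkhi. Optimal gossip with direct addressing. PODC 2014, 176–185; arXiv:1402.2701.
6. D. Alistarh, S. Gilbert, R. Guerraoui and M. Zadimoghaddam. How efficient can gossip be? (On the cost of resilient information exchange). ICALP 2010.
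7. R. Karp, C. Schindelhauer, S. Shenker and B. Vöcking. Randomized rumor spreading. FOCS 2000, 565–574.
8. F. Dufoulon, W. K. Moses Jr. and G. Pandurangan. Fast gossip-based rumor spreading using small messages. PODC 2026; arXiv:2605.14376.
9. H. Mercier, L. Hayez and M. Matos. Optimal epidemic dissemination. arXiv:1709.00198.
10. B. Doerr and A. Kostrygin. Randomized rumor spreading revisited (long version). arXiv:2303.11150.
11. M. Mitzenmacher and E. Upfal. *Probability and Computing*. Cambridge University Press, 2005.
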